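# A short proof of Rosset's theorem on Gromov–Witten varieties of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosset proved that, in "stabilized" degrees, a Gromov–Witten variety of a partial flag variety is a rationally connected fibration over the corresponding Gromov–Witten variety of a smaller flag variety. We give a short proof of a stronger statement under a weaker hypothesis: the fibration is birationally a product with an affine space. The proof is linear algebra over a function field, followed by Kleiman's transversality theorem. We also recover Rosset's comparison formula for quantum $K$-theoretic correlators, and we determine exactly which degrees satisfy our hypothesis.

## 1. Introduction

Varieties are reduced and possibly reducible. They are defined over $\mathbb C$ unless stated otherwise.

For $I\subset\{1,\dots,n-1\}$, let $X_I$ be the variety of flags in $\mathbb C^n$ whose set of dimensions is $I$. Fix $J\subset\{1,\dots,n-1\}$, an effective degree $d=(d_j)_{j\in J}$, and an integer $r\ge1$. For $I\subset J$ put
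$$M_I=\overline M_{0,r}(X_I,d|_I).$$
We assume $r\ge3$ or $d|_I\neq0$, so that this space exists. For $I\subset I'\subset J$, projection and evaluation give a morphism
$$\Phi_{I',I}\colon M_{I'}\longrightarrow M_I\times_{X_I^r}X_{I'}^r .$$

Choose $r$ Schubert varieties in $X_J$, and let $\Omega_I\subset X_I^r$ be the product of their images in $X_I$. For $g\in G:=\mathrm{GL}_n^r$, the associated *Gromov–Witten variety* is
$$W_I(g)=\mathrm{ev}^{-1}(g\Omega_I)\subset M_I .$$

Our only hypothesis is the following.

> $(*)$ There is a chain $I=I_0\subset I_1\subset\dots\subset I_s=J$, adding one element at a time, such that every $\Phi_{I_k,I_{k-1}}$ is surjective.

### Rosset's theorem

Rosset [R, §1.1.1] calls $(I,J,d)$ *stabilized* if two conditions hold. The first is $(*)$ for a chain of a particular shape: starting from $J$, one deletes the elements of $J\setminus I$ below some threshold in increasing order, and then the others in decreasing order. The second is a list of lower bounds on the $d_j$, which we will not need.

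She calls a dominant morphism a *unirational* (resp. *rationally connected*) *fibration* if it induces a bijection on irreducible components, each component dominating its partner, and its general fibre is irreducible and unirational (resp. rationally connected). Her main theorem is as follows.

**Theorem** (Rosset [R, §1.1.2]). *Let $(I,J,d)$ be stabilized.*

1. *For general $x\in X_J^r$ with image $x'\in X_I^r$, the fibre $\mathrm{ev}^{-1}(x)\subset M_J$ is a tower of unirational fibrations over $\mathrm{ev}^{-1}(x')\subset M_I$.*
2. *For general $g$, the map $W_J(g)\to W_I(g)$ is a rationally connected fibration.*

### Previous work

To my knowledge, the only existing proof in this generality is the original one [R, §§1.2–1.5]. It proceeds in four stages.

- It uses Coskun's description of balanced flags of bundles [C], and the lower bounds on $d$, to split one tautological bundle off the next.
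- It parametrizes a complementary summand by a linear space of polynomials.
- It matches irreducible components using normality and a series of dimension counts.
- It assembles the steps using duality and the Graber–Harris–Starr theorem [GHS].

Several related results concern special cases. Xu [X] uses a linear parametrization and [GHS] for three-pointed curves in $\mathrm{Fl}(1,n-1;n)$. Rationality of three-point Gromov–Witten varieties was proved by Buch–Mihalcea [BM] for Grassmannians and by Chaput–Perrin [CP] in the cominuscule setting. Comparison formulas for special degrees are due to Peterson and Woodward [W] and to Buch–Chen–Xu [BCX]. For based maps to complete flag varieties, Bryan–Elek–Manners–Salafatinos–Vakil [BEMSV] study a tower of forgetful maps in which each step chooses a line subbundle.

### What is new

Call a morphism of varieties $V\to V'$ *birationally trivial* if, for some $c\ge0$, the varieties $V$ and $V'\times\mathbb A^c$ have dense open subsets that are isomorphic over $V'$.

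**Theorem A.** *Assume $(*)$. Then, for any Schubert varieties and general $g$, the map $W_J(g)\to W_I(g)$ is birationally trivial. In particular, both conclusions of Rosset's theorem hold, and the general fibres are rational.*

From [R] we keep the idea of forgetting one subspace at a time and parametrizing the lifts of a curve by a linear space. Two changes shorten the proof.

First, we parametrize a *quotient* of tautological bundles rather than a complement. This removes the need for balanced flags, the splitting lemma, the degree bounds and duality.

Second, we work over the *function field* of the base rather than at a general closed point. The conclusion, birational triviality, passes at once through compositions and general base changes. This removes the need for normality, the separate matching of components, and [GHS].

Section 2 lists the standard facts we use, and Section 3 is the whole proof. Section 4, which is not needed for Theorem A, treats the comparison formula of [R, Chapter 2].

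## 2. Standard facts

**(F1)** $M_I$ is an irreducible projective variety [KP, T]. Maps with smooth domain form a dense open subset. Maps without automorphisms form an open subset, which is a fine moduli space [FP, Theorems 2 and 3].

**(F2)** Over any field, a vector bundle on $\mathbb P^1$ is a direct sum of line bundles $\mathcal O(m)$ (Grothendieck; see [HM]).

**(F3)** Let $V$ and $T$ be irreducible varieties mapping to a homogeneous space $H$ of $G$. Write $gT$ for $T$ with its map translated by $g$. For general $g$, the scheme $V\times_H gT$ is reduced, and it is empty or of pure dimension $\dim V+\dim T-\dim H$ [K, Theorem 2 and Remark 7].

**(F4)** The projection from a Schubert variety of $X_J$ onto its image in $X_I$ is birationally trivial.

Fact (F4) is the Bruhat decomposition. Let $u$ be the minimal permutation indexing the Schubert variety. Write $u=vw$, where $w$ lies in the Weyl group of the parabolic $P_I$ and $v$ is minimal in its coset. Let $R$ be the unipotent radical of the Borel subgroup $B$, and put $R_v=R\cap vB^-v^{-1}$, an affine space. The two open Schubert cells are isomorphic to $R_v\times R_w$ and $R_v$, via $(y,z)\mapsto yvzwP_J$ and $y\mapsto yvP_I$. In these coordinates the projection is $(y,z)\mapsto y$.

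## 3. Proof of Theorem A

Birationally trivial morphisms are clearly closed under composition. A dominant morphism of irreducible varieties is birationally trivial exactly when the extension of function fields is purely transcendental.

Suppose first that $J=I\sqcup\{j\}$. Put
$$N=M_I\times_{X_I^r}X_J^r,\qquad \Phi=\Phi_{J,I}\colon M_J\to N.$$
The space $N$ is a Zariski locally trivial bundle over $M_I$ whose fibre is a product of Grassmannians. Hence it is an irreducible variety.

**Lemma 1.** *The morphism $M_J\to\Phi(M_J)$ is birationally trivial.*

*Proof.* Let $K\subset L$ be the function fields of $\Phi(M_J)$ and $M_J$. Let $Y$ be the generic fibre, an integral $K$-variety with function field $L$. We must show that $Y$ is rational over $K$.

*Step 1: lifts are subbundles.* A general point of $M_J$ has smooth domain, and its projection to $X_I$ has no automorphisms. Indeed, either $r\ge3$, or the projected map is nonconstant. In the second case it has finitely many automorphisms as an unpointed map, and only the identity fixes a general marked point.

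By (F1), the generic point of $\Phi(M_J)$ is therefore given by an automorphism-free stable map
$$f'\colon(\mathbb P^1_K,p_1,\dots,p_r)\to X_I,$$
together with points $x_i\in X_J(K)$ over $f'(p_i)$. The domain is $\mathbb P^1_K$ because it has the $K$-point $p_1$.

A *lift*, over an extension of $K$, will mean a map $f\colon\mathbb P^1\to X_J$ of degree $d$ that projects to $f'$ and satisfies $f(p_i)=x_i$. Lifts give points of $Y$. Distinct lifts give distinct points, because $f'$ has no automorphisms. By (F1) again, the generic point of $Y$ is a lift defined over $L$.

Let $a<j<b$ be the neighbours of $j$ in $I\cup\{0,n\}$, and put $d_0=d_n=0$. Write $\mathcal S_k$ for the tautological bundle of rank $k$, and set
$$E=f'^*(\mathcal S_b/\mathcal S_a).$$
Each $x_i$ defines a subspace $\Lambda_i\subset E|_{p_i}$ of dimension $j-a$. A lift is the same thing as a subbundle $F\subset E$ of rank $j-a$ and degree $d_a-d_j$ such that $F|_{p_i}=\Lambda_i$ for all $i$.

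*Step 2: a linear parametrization.* By (F2), the subbundle corresponding to the generic lift is isomorphic to $A_L$ for some bundle $A=\bigoplus\mathcal O(m_k)$ on $\mathbb P^1_K$. Consider the $K$-vector space
$$U=\{\psi\in\operatorname{Hom}(A,E):\ \psi(A|_{p_i})\subset\Lambda_i\text{ for all }i\},$$
viewed as an affine space over $K$. Let $U^\circ\subset U$ be the open set of maps that are injective on every fibre. Taking images gives a family of lifts, and hence a $K$-morphism
$$q\colon U^\circ\to Y,\qquad \psi\mapsto\operatorname{im}\psi .$$
By the choice of $A$, some $L$-point of $U^\circ$ maps to the generic point of $Y$. So $U^\circ$ is nonempty and $q$ is dominant. The nonempty geometric fibres of $q$ are the orbits $\psi\cdot\operatorname{Aut}(A)$.

*Step 3: a linear slice.* We imitate the usual affine charts of a Grassmannian. Since $K$ is infinite, we can choose $\psi_0\in U^\circ(K)$. Choose a linear complement $S$ to $\psi_0\cdot\operatorname{End}(A)$ in $U$. For $\psi\in U^\circ$, the condition
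$$\psi\alpha\equiv\psi_0\pmod S$$
is a square system of linear equations in $\alpha\in\operatorname{End}(A)$. At $\psi=\psi_0$ it is nonsingular, with solution $\alpha=1$.

Let $U'\subset U^\circ$ be the set where the system is nonsingular and its solution is invertible. This set contains $\psi_0$, is open by Cramer's rule, and is stable under $\operatorname{Aut}(A)$. Every orbit in $U'$ meets $\psi_0+S$ exactly once.

The restriction of $q$ to $U'\cap(\psi_0+S)$ is therefore dominant and injective on geometric points. In characteristic zero such a morphism is birational. Thus $Y$ is birational over $K$ to the affine space $\psi_0+S$. ∎

**Lemma 2.** *In the setting of (F3), let $V\to V'$ be a birationally trivial morphism of irreducible varieties over $H$. For general $g$, the morphism $V\times_HgT\to V'\times_HgT$ is birationally trivial. So is $gV\times_HT\to gV'\times_HT$.*

*Proof.* Let $D$ be a common dense open subset of $V$ and $V'\times\mathbb A^c$. Apply (F3) to these two varieties, and to the components of the complement of $D$ in each, which have smaller dimension. It follows that $D\times_HgT$ is dense and open in both $V\times_HgT$ and $(V'\times_HgT)\times\mathbb A^c$. For the second assertion, replace $g$ by $g^{-1}$. ∎

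**Proof of Theorem A.** By composing along the chain in $(*)$, it suffices to prove birational triviality when $J=I\sqcup\{j\}$ and $\Phi(M_J)=N$. Our map then factors as
$$W_J(g)=M_J\times_{X_J^r}g\Omega_J\ \longrightarrow\ N\times_{X_J^r}g\Omega_J=M_I\times_{X_I^r}g\Omega_J\ \longrightarrow\ M_I\times_{X_I^r}g\Omega_I=W_I(g).$$
The first arrow is a general base change of $M_J\to N$, which is birationally trivial by Lemma 1. The second is a general base change of $\Omega_J\to\Omega_I$, which is birationally trivial by (F4). By Lemma 2 both arrows are birationally trivial, and hence so is their composite.

It remains to read off Rosset's statements. A birationally trivial morphism $V\to V'$ matches the components of $V$ with those of $V'\times\mathbb A^c$, and hence with those of $V'$. Over a general point of any component of $V'$, the fibre is reduced of pure dimension $c$, and it meets the complement of the common open set in dimension less than $c$. So the fibre contains an open subset of $\mathbb A^c$ as a dense subset. It is therefore irreducible and rational, hence unirational and rationally connected. This proves (2).

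For (1), take all the Schubert varieties to be points. Then $g\Omega_J$ is a general point $x\in X_J^r$, and $W_{I_s}(g)\to\dots\to W_{I_0}(g)$ is the required tower. ∎

## 4. Two complements

We now use two further standard facts. The space $M_I$ has finite quotient singularities and dimension $\dim X_I+\int_{d|_I}c_1(X_I)+r-3$ [FP, Theorem 2]. Finite quotient singularities are rational [KM, Proposition 5.15].

### The comparison formula

Let $\Gamma\subset\mathrm{GL}_n$ be a closed subgroup. For $\phi_1,\dots,\phi_r\in K_\Gamma(X_I)$, put
$$\langle\phi_1,\dots,\phi_r\rangle_I=\chi_\Gamma\Big(M_I,\prod_i\mathrm{ev}_i^*\phi_i\Big).$$

**Corollary B.** *Assume $(*)$, and let $\pi\colon X_J\to X_I$ be the projection. Then, for all $\phi_i\in K_\Gamma(X_J)$,*
$$\langle\phi_1,\dots,\phi_r\rangle_J=\langle\pi_*\phi_1,\dots,\pi_*\phi_r\rangle_I .$$

This contains the first theorem of [R, §2.1.3], which also assumes degree bounds and an equivariant decomposition of the diagonal.

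*Proof.* We may assume $J=I\sqcup\{j\}$. By Lemma 1, the projective varieties $M_J$ and $N\times\mathbb P^c$ are birational over $N$. Both have rational singularities. Pushing the structure sheaf of a common resolution down to $N$ in the two possible ways shows that the canonical map $\mathcal O_N\to R\Phi_*\mathcal O_{M_J}$ is an isomorphism. This map is $\Gamma$-equivariant, whether or not the resolution is.

By the projection formula, the left-hand side equals $\chi_\Gamma(N,\mathrm{pr}_2^*(\phi_1\boxtimes\dots\boxtimes\phi_r))$. Since $X_J^r\to X_I^r$ is flat and projective, base change and the Künneth formula show that this class pushes forward to $\prod_i\mathrm{ev}_i^*\pi_*\phi_i$ on $M_I$. ∎

### When the hypothesis holds

**Proposition C.** *Let $J=I\sqcup\{j\}$, let $a<j<b$ be the neighbours of $j$ in $I\cup\{0,n\}$, and put $d_0=d_n=0$. Then $\Phi_{J,I}$ is surjective if and only if*
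$$\left\lfloor\frac{d_j-d_a}{j-a}\right\rfloor+\left\lfloor\frac{d_j-d_b}{b-j}\right\rfloor\ \ge\ r-1.$$

*Proof.* For $f\colon\mathbb P^1\to X_J$, put $F=f^*(\mathcal S_j/\mathcal S_a)$ and $Q=f^*(\mathcal S_b/\mathcal S_j)$. Their splitting types are constant on a dense open subset of $M_J$. We first show that on this subset each bundle is *balanced*, meaning that the degrees of its summands differ by at most one. This is known (compare [W]), but we include a proof.

Suppose that one of them has a summand $\mathcal O(s)\oplus\mathcal O(t)$ with $t\ge s+2$. Scaling the class of an extension
$$0\to\mathcal O(s)\to\mathcal O(s+1)\oplus\mathcal O(t-1)\to\mathcal O(t)\to0$$
by a parameter $\varepsilon$ deforms that bundle so that its splitting type is different for every $\varepsilon\neq0$.

On the two standard charts of $\mathbb P^1$, the filtered bundle $f^*\mathcal S_\bullet\subset\mathcal O^n$ has a block triangular transition matrix, whose diagonal blocks describe the graded pieces. Perform the deformation in the relevant diagonal block and leave the other blocks unchanged. Since $H^1(\mathbb P^1,\mathcal O)=0$, the trivialization of the total bundle at $\varepsilon=0$ extends to a neighbourhood of $0$. We obtain a deformation of $f$ that changes the splitting type, a contradiction.

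Now take $f$ to be the generic lift in Lemma 1, and put
$$\mathcal T=F^\vee\otimes Q\,(-p_1-\dots-p_r).$$
The space $U_L$ is the preimage of $H^0(\mathcal T)$ under $\operatorname{Hom}(F,E_L)\to\operatorname{Hom}(F,Q)$. This map has kernel $\operatorname{End}(F)$. It is surjective because $F$ is balanced, so that $H^1(F^\vee\otimes F)=0$. Step 3 of Lemma 1 therefore gives
$$\dim M_J-\dim\Phi(M_J)=\dim U-\dim\operatorname{End}(A)=h^0(\mathcal T).$$

On the other hand, $F^\vee\otimes Q$ is the pullback of the relative tangent bundle of $X_J\to X_I$. The dimension formula and Riemann–Roch give
$$\dim M_J-\dim N=\deg(F^\vee\otimes Q)+(1-r)\operatorname{rk}(F^\vee\otimes Q)=\chi(\mathcal T).$$
Hence the closed set $\Phi(M_J)$ has codimension $h^1(\mathcal T)$ in $N$.

By balancedness, the smallest degrees of summands of $F^\vee$ and $Q$ are the two floors in the statement. So $h^1(\mathcal T)=0$ exactly when their sum minus $r$ is at least $-1$. ∎

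Thus $(*)$ is an explicit numerical condition.

The numerical ("bis") form of the comparison formula in [R, §2.1.3] also follows. It assumes three inequalities, the third of which is
$$d_j-d_a\ge(j-a)(r+m),\qquad\text{where } m=\left\lfloor\frac{d_b-d_a}{b-a}\right\rfloor+1.$$
This inequality alone suffices. It makes the first floor in Proposition C at least $r+m$. Together with $d_b-d_a<m(b-a)$, it gives $d_j-d_b>-m(b-j)$, so the second floor is at least $-m$. Hence $(*)$ holds and Corollary B applies.

## References

- **[BEMSV]** J. Bryan, B. Elek, F. Manners, G. Salafatinos, R. Vakil, *The motivic class of the space of genus 0 maps to the flag variety*, arXiv:2601.07222.
- **[BCX]** A. S. Buch, L. Chen, W. Xu, *K-theoretic Gromov–Witten invariants of line degrees on flag varieties*, arXiv:2409.09580.
- **[BM]** A. S. Buch, L. C. Mihalcea, *Quantum K-theory of Grassmannians*, Duke Math. J. 156 (2011), 501–538.
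- **[CP]** P.-E. Chaput, N. Perrin, *Rationality of some Gromov–Witten varieties and application to quantum K-theory*, Commun. Contemp. Math. 13 (2011), 67–90.
- **[C]** I. Coskun, *The quantum cohomology of flag varieties and the periodicity of the Schubert structure constants*, Math. Ann. 346 (2010), 419–447.
- **[FP]** W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45–96.
- **[GHS]** T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003), 57–67.
- **[HM]** M. Hazewinkel, C. F. Martin, *A short elementary proof of Grothendieck's theorem on algebraic vectorbundles over the projective line*, J. Pure Appl. Algebra 25 (1982), 207–211.
- **[KP]** B. Kim, R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, in Symplectic Geometry and Mirror Symmetry (Seoul, 2000), World Scientific, 2001, 187–201.
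- **[K]** S. L. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974), 287–297.
- **[KM]** J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
- **[R]** S. Rosset, *Quantum K-theory for flag varieties*, PhD thesis (2020), arXiv:2202.00773.
- **[T]** J. F. Thomsen, *Irreducibility of $\overline M_{0,n}(G/P,\beta)$*, Internat. J. Math. 9 (1998), 367–376.
- **[W]** C. T. Woodward, *On D. Peterson's comparison formula for Gromov–Witten invariants of $G/P$*, Proc. Amer. Math. Soc. 133 (2005), 1601–1609.
- **[X]** W. Xu, *Quantum K-theory of incidence varieties*, arXiv:2112.13036.
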